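# A short proof of the 3/5 AnyPrice share theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babaioff, Ezra and Feige proved that indivisible goods can be allocated, in polynomial time, so that every additive agent gets 3/5 of her AnyPrice share, whatever the entitlements. Their theorem gives each agent a strategy in a bidding game that secures this value and two other benchmarks. We give a short, self-contained proof of the whole theorem. The 3/5 bound follows from two explicit price lists and one rounding inequality for each. The proof uses no linear programming duality, fractional packings or induction on reduced instances. It also works when only one item may be bought per round.

## 1. The theorem

A set $M$ of $m$ indivisible goods is to be divided among agents whose entitlements are positive and sum to 1. Consider an agent with entitlement $b$ and a nonnegative additive valuation $v$. Her *AnyPrice share* and her *truncated proportional share* are

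$$
\mathrm{APS}=\min_{p\ge 0,\ p(M)=1}\ \max_{S\subseteq M,\ p(S)\le b} v(S),
\qquad
\mathrm{TPS}=\max\Big\{z\ge 0:\ b\sum_{e\in M}\min(v(e),z)=z\Big\}.
$$

Here $p$ ranges over item prices. Let $v_{(k)}$ be her $k$-th largest item value, with $v_{(k)}=0$ for $k>m$.

In the *bidding game*, each agent starts with a budget equal to her entitlement. In each round every agent bids a nonnegative amount, at most her remaining budget. A highest bidder takes one or more of the remaining items and pays her bid for each, staying within her budget. The game ends when all items are sold.

**Theorem** (Babaioff, Ezra and Feige [1]). *Every agent has a strategy in the bidding game that, whatever the others do and however ties are broken, gives her value at least*

$$
\max\Big\{\tfrac35\,\mathrm{APS},\ \ \tfrac1{2-b}\,\mathrm{TPS},\ \ v_{(\lfloor 1/b\rfloor)}\Big\}.
$$

*For rational input the strategy runs in polynomial time. In particular, an allocation giving every agent $i$ at least $\max\{\frac35,\frac1{2-b_i}\}$ of her APS exists and can be found in polynomial time.*

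### Previous work

To my knowledge, 3/5 is still the best constant for arbitrary entitlements, and the proof in [1] is the only earlier proof of the theorem. Later work gives guarantees of other kinds:

- Ben Uziahu and Feige [2] obtain 1/3 of the APS for submodular valuations.
- Babaioff and Feige [3] obtain half of the TPS computed with $b$ rounded up to $1/\lfloor 1/b\rfloor$. They use the game with one item per round, and note that the bounds $3/5$ and $1/(2-b)$ were proved for the game that allows several.
- Ezra and Garbuz [4] obtain the full APS when the entitlements are sufficiently small and sum to at most $1-\varepsilon$. For the general case they cite the 3/5 bound.

### What is new

The contribution is the proof. It replaces each of the three substantial parts of the original argument (Section 4.2 and Appendix D of the arXiv version of [1]).

| Part | Proof in [1] | Proof here |
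|---|---|---|
| $\frac35\mathrm{APS}$ | LP duality gives a fractional packing. Its bundles are discarded, trimmed or split to get a packing for half the entitlement. A further two-stage strategy is analysed by charging payments to bundles under a modified valuation. | Two explicit price lists, and a strategy that switches rule at most once |
| $\frac1{2-b}\mathrm{TPS}$ | A reduction lemma and a four-case induction | One price list, summed over the items |
| Polynomial time | A guess for the APS is tested against $\binom m2$ adversary strategies. | A guess is tested by evaluating two sums. |

The proof also gives slightly more than the theorem. Our agent buys only one item when she wins, so all three guarantees hold in the one-item game too. She also never needs to see the other agents' bids or budgets.

Several ideas come from [1]: bidding according to the best remaining item, bidding half the budget on fairly large items, raising the bids on small items after two wins, and searching for a target value. The easy argument for $v_{(\lfloor1/b\rfloor)}$ is also theirs. The rounding inequalities in Lemma 2 are in the style of the dual-feasible functions of bin packing [5]. No result from these papers is used.

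## 2. Two observations

Fix one agent. Throughout, $x$ denotes her value for the best item remaining in the current round, so $x$ never increases during the game. When she wins a round, she takes that item only. Each strategy has a target value, and once she reaches it she bids 0. A target of 0 needs no strategy, so we consider only positive targets.

A *price list* is a nondecreasing function $\varphi:[0,\infty)\to[0,\infty)$. For $S\subseteq M$, write $\varphi(S)=\sum_{e\in S}\varphi(v(e))$.

**Observation A.** *If she bids at least $\varphi(x)$ in every round, then all agents together spend at least $\varphi(M)$.*

Indeed, an item $e$ sold in a given round has $v(e)\le x$. Its price is at least her bid, and hence at least $\varphi(v(e))$.

**Observation B.** *Let $K>0$. If $\varphi(S)\ge K$ for every $S$ with $v(S)\ge\mathrm{APS}$, then $\varphi(M)\ge K/b$.*

Indeed, taking $S=M$ shows that $\varphi(M)>0$. At the prices $p_e=\varphi(v(e))/\varphi(M)$, she can afford some $S$ with $v(S)\ge \mathrm{APS}$. For this set, $K\le\varphi(S)\le b\,\varphi(M)$.

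## 3. The truncated proportional share

Suppose that at some moment the agent has money $c>0$ and needs additional value $d>0$. The *halving rule* fixes these two numbers and from then on bids

$$
h(x)=\begin{cases} c, & x\ge d,\\[2pt] \dfrac{c\,x}{2d}, & x<d.\end{cases}
$$

In both cases

$$
h(x)\ \ge\ \min\Big(c,\ \frac{c\,x}{2d}\Big).\tag{1}
$$

**Lemma 1.** *Until she has gained value $d$ under the halving rule, she has more than $c/2$ left and can afford her bid.*

*Proof.* The items she has won under the rule have total value less than $d$, so together they cost less than $c/2$. If there are no such items, she has $c\ge h(x)$. Otherwise $x$ is at most the value of one of them, so $x<d$ and $h(x)<c/2$. ∎

**The TPS guarantee.** Let $z=\mathrm{TPS}$. She uses the halving rule from the start, with $c=b$ and $d=z/(2-b)$. Suppose she never reaches value $d$. Since $2d\ge z$, inequality (1) gives $h(x)\ge\frac b{2d}\min(x,z)$. By Observation A, the total spending is at least

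$$
\frac b{2d}\sum_{e\in M}\min(v(e),z)=\frac z{2d}=1-\frac b2 .
$$

But the total money is 1, and by Lemma 1 she keeps more than $b/2$. This is a contradiction. ∎

## 4. Three fifths of the AnyPrice share

Let $z>0$ be a guess for the APS. In this section we multiply all values by $5/z$ and all money by $4/b$. Thus **the guess is 5, her target is 3, her budget is 4, and the total money is $4/b$.**

Define two price lists:

| $x$ | $[0,\frac12)$ | $[\frac12,\frac32)$ | $[\frac32,2)$ | $[2,3)$ | $[3,\infty)$ |
|---|:-:|:-:|:-:|:-:|:-:|
| $f(x)$ | $x$ | $x$ | $x$ | $2$ | $4$ |
| $g(x)$ | $2x$ | $1$ | $x$ | $2$ | $4$ |

Call the guess $z$ *safe* if $f(M)\ge 4/b$ and $g(M)\ge 4/b$. That is, buying all the items at either list would take all the money in the game.

**Lemma 2.** *Every guess with $0<z\le\mathrm{APS}$ is safe.*

*Proof.* In the new units $\mathrm{APS}\ge5$. By Observation B, it suffices to show that $v(S)<5$ whenever $f(S)<4$ or $g(S)<4$. Such a set contains only items of value less than 3. For $x<3$, the table gives

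$$
x\ \le\ f(x)+\Big\lfloor \frac{f(x)}2\Big\rfloor
\qquad\text{and}\qquad
x\ \le\ \frac{g(x)}2+\big\lfloor g(x)\big\rfloor .
$$

If $f(S)<4$, sum the first inequality over $S$. The floors add up to an integer less than 2, so $v(S)<4+1=5$.

If $g(S)<4$, sum the second inequality over $S$. The floors add up to an integer less than 4, so $v(S)<2+3=5$. ∎

**The strategy.** *Bid $f(x)$ as long as you can afford it. In the first round in which you cannot, switch permanently to the halving rule. Take $c$ to be your remaining money and $d$ the value you still need to reach 3.*

**Lemma 3.** *If $z$ is safe, this strategy reaches value 3, which is $3z/5$ in the original units.*

*Proof.* While she is short of the target, each item she has bought at the list $f$ is worth less than 3. It therefore cost at most 2, and at most its value.

We first examine the round of the switch, if there is one. Let $y$ be the value of the best remaining item in that round, so $f(y)>c$. She holds value $3-d$ and has paid at most that much. Hence

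$$
c\ \ge\ 1+d\ >\ 1 .
$$

In particular the halving rule is well defined.

Since $c<f(y)\le 4$, she has already bought an item. Thus $y<3$, and so $c<f(y)=\min(y,2)$. She has therefore spent more than 2, which requires at least two items. Each of them is worth at least $y$ and cost at least $f(y)>c$. It follows that $2y<3$ and $2c<4-c$. The latter says $c<\frac43$, or equivalently $c-1<\frac c4$. Altogether,

$$
1<c<y<\tfrac32
\qquad\text{and}\qquad
d<\tfrac c4 .\tag{2}
$$

Now suppose she never reaches the target. Then she ends with some money: without a switch she spends less than 3, and after a switch Lemma 1 applies. So the total spending is less than $4/b$.

If she never switches, she always bids $f(x)$. By Observation A, $f(M)<4/b$.

If she switches, she always bids at least $g(x)$:

- Before the switch $x\ge y>1$, and in this range $f(x)\ge g(x)$.
- From the switch on $x\le y<\frac32$, and (1) and (2) give $h(x)\ge\min(1,2x)=g(x)$.

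By Observation A, $g(M)<4/b$. In either case $z$ is not safe, a contradiction. ∎

Taking $z=\mathrm{APS}$ in Lemmas 2 and 3 proves the 3/5 guarantee.

## 5. Completing the proof

We return to the original units.

**The ranked item.** Let $k=\lfloor 1/b\rfloor\le m$. She bids $b$ until she wins. Meanwhile the others can buy at most $(1-b)/b<k$ items. So she wins an item worth at least $v_{(k)}$.

**All three guarantees.** Before play, she selects the strategy with the largest of the three targets.

**Polynomial time.** Clear denominators so that her item values are integers. The APS is the value of some bundle, so it is an integer between 0 and $v(M)$. A guess $z$ is safe exactly when

$$
\sum_{e\in M} f\big(5v(e)/z\big)\ge \frac4b
\qquad\text{and}\qquad
\sum_{e\in M} g\big(5v(e)/z\big)\ge \frac4b .
$$

Both sums are nonincreasing in $z$. Binary search therefore finds the largest safe integer $z^*\in\{1,\dots,v(M)\}$; set $z^*=0$ if there is none. Lemma 2 gives $z^*\ge\mathrm{APS}$, and by Lemma 3 she can secure $3z^*/5$. She uses this as her first target, so she never has to compute the APS.

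The TPS is the largest root of the continuous function

$$
T(z)=b\sum_{e\in M}\min(v(e),z)-z .
$$

This function is linear on each of the at most $m+1$ intervals cut out by the item values. Its largest root is found by solving one linear equation per interval. Given the targets, every bid is an explicit rational number of polynomial bit length.

**The allocation.** Let every agent play her strategy. The game lasts at most $m$ rounds, and every agent obtains her guarantee.

The last sentence of the theorem also needs $\mathrm{TPS}\ge\mathrm{APS}$. Let $a=\mathrm{APS}$, and assume $a>0$. For the list $\varphi(x)=\min(x,a)$, every set $S$ of value at least $a$ has $\varphi(S)\ge a$. Observation B then gives $T(a)\ge0$. Since $T(z)<0$ for large $z$, the function $T$ has a root that is at least $a$. This completes the proof of the theorem. ∎

## 6. Why one price list is not enough

One might hope to drop the switch and use a single list $\varphi$ that the agent can afford until she reaches her target, whichever items she wins. No such list achieves 3/5, even if it is tailored to the instance. The example uses the sequence $2,3,7,43$, familiar from harmonic bin packing [6].

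Take $b=1/n$ with $n>1806$, and $n$ items of each of the values $42$, $21$, $7$ and $1$. The items form $n$ disjoint bundles of value 71, one of which is affordable at any prices. So $\frac35\mathrm{APS}>42$.

She is still short after winning one 42, two 21s, six 7s or forty-two 1s. In each case she must be able to afford another item of the same value. The list prices of the four values are therefore at most $b/2$, $b/3$, $b/7$ and $b/43$. Hence

$$
\varphi(M)\ \le\ \tfrac12+\tfrac13+\tfrac17+\tfrac1{43}\ =\ 1-\tfrac1{1806}\ <\ 1-b ,
$$

and a single opponent with budget $1-b$ can outbid her on every item.
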